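# A short proof of the Islam–Zimmer theorem on convex cocompact 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islam and Zimmer determined which geometries can occur in a closed irreducible orientable 3-manifold whose fundamental group has a convex cocompact representation in $\mathrm{PGL}_d(\mathbb R)$. We give a short proof of their theorem, for all $d$. Apart from standard 3-manifold topology, it consists of three elementary lemmas about convex cones.

## 1. Introduction

Let $\Omega\subset\mathbb P(\mathbb R^d)$ be a properly convex open set, and let $\Gamma\le\mathrm{PGL}_d(\mathbb R)$ be an infinite discrete group preserving it. The *full orbital limit set* $\Lambda$ consists of all points of $\partial\Omega$ at which some $\Gamma$-orbit in $\Omega$ accumulates. Let $\mathcal C$ be the intersection of $\Omega$ with the convex hull of $\Lambda$ in $\overline\Omega$. Following Danciger, Guéritaud and Kassel [DGK], the group $\Gamma$ is *convex cocompact* if $\mathcal C$ is nonempty and $\Gamma\backslash\mathcal C$ is compact. A representation is convex cocompact if its kernel is finite and its image is convex cocompact for some $\Omega$.

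**Theorem** (Islam–Zimmer [IZ2, Theorem 1.3]). *Let $M$ be a closed irreducible orientable 3-manifold, and let $\rho:\pi_1M\to\mathrm{PGL}_d(\mathbb R)$ be a convex cocompact representation. Then either*

1. *$M$ is geometric, with geometry $\mathbb R^3$, $\mathbb R\times\mathbb H^2$ or $\mathbb H^3$; or*
2. *$M$ is non-geometric, and every piece of its geometric decomposition is hyperbolic.*

**Previous work.** Benoist [B] treated the case where $d=4$ and $M=\Gamma\backslash\Omega$, using the low dimension and actions on $\mathbb R$-trees. The only proof of the general case that I know is the original one.

That proof rests on a structure theorem for centralizers of abelian subgroups [IZ2, Theorem 4.1]. This in turn uses three results of [IZ1]: a projective flat torus theorem, a theorem on minimal translation sets, and a description of boundary faces by limits of automorphisms. The geometric case of the theorem also uses the absence of unipotents [DGK], theorems of Benoist and Kuiper on divisible convex sets, and Scott's rigidity theorem for Seifert manifolds.

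Recently, Riolo, Seppi and Slavich [RSS] extended Benoist's theorem to dimension four, by an argument that also works in dimension three. They take the centralizer theorem as an input.

**What is new.** The theorem is that of Islam and Zimmer. The contribution here is a proof that uses none of the results just listed.

The main observation is that the fibre $h$ of a Seifert piece generates the centre of its own centralizer $Z(h)$. Thus $\langle h\rangle$ is itself a centralizer, and one easy cocompactness lemma can be applied twice. Applied to $\langle h\rangle$, it yields an axis for $h$, that is, a line through $\Omega$ joining two eigenvectors. Applied to $Z(h)$, it shows that $Z(h)$ is cocompact on the section of $\Omega$ by the sum of the two corresponding eigenspaces. This is impossible, because $Z(h)$ is virtually the product of $\mathbb Z$ and a nonabelian free group.

Having only two eigenvalues is what makes the argument short: both eigencomponents of a point are then limits of its $h$-orbit. The general centralizer theorem must also deal with intermediate eigenvalues. We neither need nor reprove it.

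Two devices are borrowed. The counting of conjugates in Lemma 1 is familiar from CAT(0) geometry [R]. The use of $1+h$ on a minimal cone in Lemma 2 appears in Monod's treatment of central extensions [M]. The strategy of reaching a contradiction by making $Z(h)$ virtually the group of a closed aspherical manifold comes from [IZ2].

## 2. Three lemmas on cones

Let $\Gamma$ be convex cocompact in $\Omega$. Write $Z(S)$ for the centralizer in $\Gamma$ of a subset or element $S$. Like every discrete group preserving a properly convex open set, $\Gamma$ acts properly discontinuously on $\Omega$. In particular, an element of infinite order fixes no point of $\Omega$. Also, $\mathcal C$ is closed in $\Omega$, being the preimage of a compact subset of the Hausdorff space $\Gamma\backslash\Omega$.

Let $P\subset\mathbb R^d$ be one of the two open convex cones over $\Omega$, and let $C\subset P$ be the cone over $\mathcal C$. Identify each element of $\Gamma$ with its unique lift that preserves $P$ and has determinant $\pm1$. By discreteness, every bounded set of matrices in $\Gamma$ is finite. Say that $G\le\Gamma$ is *cocompact on* a cone $X\subset P$ if $X=\mathbb R_{>0}\,GK$ for some compact $K\subset X$. Thus $\Gamma$ is cocompact on $C$.

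Write $u\le v$ if $v-u\in\overline P$. This order is $\Gamma$-invariant. Some linear form is positive on $\overline P\setminus\{0\}$, and hence comparable there to the norm. So there is a constant $c$ such that

$$0\le u\le v\quad\Longrightarrow\quad \|u\|\le c\,\|v\|. \tag{1}$$

**Lemma 1.** *For a finite set $S\subset\Gamma$ and $t>0$, put*

$$X(S,t)=\{v\in C:\ sv\le tv\ \text{ for all } s\in S\}.$$

*This is a convex cone, closed in $P$ and nonempty for large $t$, and $Z(S)$ is cocompact on it.*

*Proof.* The cone $X=X(S,t)$ is clearly convex, closed in $P$ and $Z(S)$-invariant. It contains any given $v\in C$ once $t$ is large, because $P$ is open.

Write $C=\mathbb R_{>0}\,\Gamma K$ with $K\subset C$ compact. Choose a basis $e_1,\dots,e_d$ of $\mathbb R^d$ consisting of vectors of $P$, so short that $e_i\le w$ for all $w\in K$. Suppose that $gw\in X$, with $g\in\Gamma$ and $w\in K$. Then for every $s\in S$,

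$$0\le g^{-1}sg\,e_i\le g^{-1}sg\,w\le tw .$$

By (1), the matrices $g^{-1}sg$ are uniformly bounded, so the tuple $(g^{-1}sg)_{s\in S}$ takes only finitely many values. This tuple determines the coset $Z(S)g$. Hence all $g$ for which $gK$ meets $X$ lie in finitely many cosets $Z(S)g_1,\dots,Z(S)g_n$. It follows that $X=\mathbb R_{>0}\,Z(S)K'$, where $K'=X\cap\bigcup_j g_jK$ is compact. ∎

For the next two lemmas, fix $h\in\Gamma$ of infinite order and write $E_\lambda=\ker(h-\lambda)$.

**Lemma 2.**

(a) *The matrix $h$ has a positive real eigenvalue other than $1$.*

(b) *If $\langle h\rangle=Z(S)$ for some finite $S\subset\Gamma$, then $E_\lambda\oplus E_\mu$ meets $P$ for some $0<\lambda<\mu$.*

*Proof.* For (a), take $S=\{h\}$. In both cases $h$ is a central element of $G=Z(S)$. By Lemma 1, we can choose a nonempty cone $X=X(S,t)=\mathbb R_{>0}\,GK$, with $K\subset X$ compact.

Call a convex cone $Q\subset\overline X$ *admissible* if it is closed in $\mathbb R^d$, is $G$-invariant, and meets $P$. The cone $\overline X$ is admissible. Since $\overline X\cap P=X$, every admissible cone meets the compact set $K$. So the intersection of a chain of admissible cones is admissible, and Zorn's lemma gives a minimal admissible cone $Q$.

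The convex cone $(1+h)Q\subset Q$ meets $P$. It is $G$-invariant because $h$ is central. It is closed because $\|w\|\le c\|w+hw\|$ for $w\in Q$, by (1). By minimality,

$$(1+h)Q=Q.$$

If $v$ spans an extreme ray of $Q$, write $v=w+hw$ with $w\in Q$. Both summands must be positive multiples of $v$. Hence $v$ is an eigenvector of $h$ with positive eigenvalue.

By Minkowski's theorem, every vector in a closed convex cone containing no line is a finite sum of vectors on extreme rays. Apply this to some $p\in Q\cap P$, and group the terms by eigenvalue:

$$p=v_1+\dots+v_m,\qquad 0\ne v_i\in Q\cap E_{\lambda_i},\qquad 0<\lambda_1<\dots<\lambda_m .$$

Since $h$ does not fix $[p]\in\Omega$, we have $m\ge2$. This proves (a).

In case (b) we have $G=\langle h\rangle$. By minimality, $Q$ is then the closed convex cone generated by the vectors $h^np=\sum_i\lambda_i^nv_i$, for $n\in\mathbb Z$. The $v_i$ are linearly independent. If $m\geq3$, then $\lambda_2^n\le\lambda_1^n+\lambda_m^n$ for all $n\in\mathbb Z$, so

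$$Q\subset\Big\{\sum_i x_iv_i:\ x_2\le x_1+x_m\Big\}.$$

This contradicts $v_2\in Q$. Hence $m=2$, which proves (b). ∎

**Lemma 3.** *If $\langle h\rangle=Z(S)$ for some finite $S\subset\Gamma$, then $Z(h)$ acts properly discontinuously and cocompactly on a space homeomorphic to some $\mathbb R^k$.*

*Proof.* Let $V=E_\lambda\oplus E_\mu$ be given by Lemma 2(b). Take any $u\in V\cap P$, and write $u=x+y$ with $x\in E_\lambda$ and $y\in E_\mu$. Both terms are nonzero, since $h$ does not fix $[u]$. As $n\to+\infty$,

$$\lambda^nh^{-n}u\to x,\qquad \mu^{-n}h^nu\to y .$$

So $x,y\in\overline P$, and $[x],[y]$ are limits of the orbit of $[u]\in\Omega$. Being fixed by $h$, they lie in $\partial\Omega$, and hence in $\Lambda$. Therefore $u=x+y\in C$. Moreover, $\mu u-hu=(\mu-\lambda)x\ge0$. We have shown that

$$V\cap P=V\cap X(\{h\},\mu).$$

The group $Z(h)$ preserves the closed set $V$, so by Lemma 1 it is cocompact on $V\cap P$. Thus it acts properly discontinuously and cocompactly on $\Omega\cap\mathbb P(V)$. This is a nonempty properly convex open subset of $\mathbb P(V)$, so it is homeomorphic to $\mathbb R^{\dim V-1}$. ∎

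## 3. Proof of the theorem

We use geometrization and three standard facts about a closed irreducible orientable 3-manifold $M$; see [S] and [AFW]. None of them involves projective geometry.

**(T1)** If $\pi_1M$ is infinite, then $M$ is aspherical and $\pi_1M$ is torsion-free.

**(T2)** If $M$ has geometry $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}_2(\mathbb R)}$, it is finitely covered by an oriented circle bundle with nonzero Euler number over a closed orientable surface of positive genus. If $M$ has geometry $\mathrm{Sol}$, it is finitely covered by a torus bundle with hyperbolic monodromy.

**(T3)** Suppose that $M$ is non-geometric and $N$ is a non-hyperbolic piece of its geometric decomposition. Then $N$ is Seifert fibred and $\pi_1N$ injects into $\pi_1M$. A regular fibre $h$ generates an infinite cyclic normal subgroup of $\pi_1N$, and $\pi_1N/\langle h\rangle$ is a non-uniform lattice in $\mathrm{Isom}(\mathbb H^2)$. The centralizer of $h$ in $\pi_1M$ is contained in $\pi_1N$.

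The last assertion, which is also used in [IZ2], is due to Jaco–Shalen and Johannson; see [F, Theorem 1.1 and its proof]. To recall the reason, consider the tree dual to the lifted decomposition of the universal cover. Distinct cusp subgroups of a piece meet only in its fibre subgroup, or trivially if the piece is hyperbolic. The fibres on the two sides of a wall never match. So the fixed set of $h$ is exactly the infinite star of the vertex belonging to $N$. The centralizer of $h$ preserves this star, and hence fixes that vertex.

Now let $\rho$ be as in the theorem. The group $\pi_1M$ is infinite by definition. By (T1), the finite kernel of $\rho$ is trivial, so we identify $\pi_1M$ with the matrix group $\Gamma$ of Section 2. Asphericity also excludes the geometries $\mathbb S^3$ and $\mathbb R\times\mathbb S^2$. It remains to exclude three cases.

**Geometry $\mathrm{Nil}$ or $\widetilde{\mathrm{SL}_2(\mathbb R)}$.** The circle bundle in (T2) provides an element $h\ne1$ of $\Gamma$ and elements $a_i,b_i\in Z(h)$ with

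$$h^e=\prod_i[a_i,b_i],\qquad e\ne0 .$$

By Lemma 2(a), $h$ has a positive eigenvalue $\lambda\ne1$. The $a_i$ and $b_i$ preserve $E_\lambda$. Taking determinants on $E_\lambda$ gives $\lambda^{e\dim E_\lambda}=1$, a contradiction.

**Geometry $\mathrm{Sol}$.** By (T2), $\Gamma$ contains a subgroup $B\cong\mathbb Z^2$ and an element $\tau$ acting on $B$ by conjugation as a hyperbolic matrix $A$. Take $h\ne1$ in $B$. By Lemma 2(a), it has a positive eigenvalue $\lambda\neq1$. The abelian group $B$ has a common eigenvector $v\in E_\lambda\otimes\mathbb C$, whose character $\chi:B\to\mathbb C^\times$ satisfies $\chi(h)=\lambda$.

Each $\tau^{-n}v$ is also a common eigenvector, with character $\chi\circ A^n$. At most $d$ characters occur in $\mathbb C^d$, so $\chi\circ A^n=\chi$ for some $n\ge1$. Then $\chi$ is trivial on the finite-index subgroup $(A^n-1)B$. Thus $\lambda$ is a root of unity, a contradiction.

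**A non-hyperbolic piece in a non-geometric manifold.** Take $N$ and $h$ as in (T3). Then $Z(h)$ is the kernel of the conjugation map $\pi_1N\to\mathrm{Aut}\langle h\rangle=\{\pm1\}$. So $Z(h)/\langle h\rangle$ is again a non-uniform lattice in $\mathrm{Isom}(\mathbb H^2)$. Such a lattice is finitely generated, has trivial centre, and contains a free group $F_r$ of rank $r\geq2$ with finite index.

Let $S$ be a finite generating set of $Z(h)$ that contains $h$. Then $Z(S)$ is the centre of $Z(h)$, which is $\langle h\rangle$. By Lemma 3, $Z(h)$ acts properly discontinuously and cocompactly on some $\mathbb R^k$.

The preimage of $F_r$ in $Z(h)$ has finite index. It is isomorphic to $\mathbb Z\times F_r$, because central extensions of free groups split. Being torsion-free, it acts freely on $\mathbb R^k$. The quotient is a closed connected aspherical manifold, homotopy equivalent to $S^1\times\bigvee_{r}S^1$. The top nonzero mod 2 homology group of a closed connected manifold has dimension $1$. For $S^1\times\bigvee_rS^1$ it is $H_2$, which has dimension $r\ge2$. This contradiction proves the theorem. ∎

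**Remark.** Lemmas 1 and 2 use only that $\mathcal C$ is a nonempty closed invariant convex set with compact quotient. So the same proof excludes $\mathrm{Nil}$, $\mathrm{Sol}$ and $\widetilde{\mathrm{SL}_2(\mathbb R)}$ under this weaker hypothesis, known as naive convex cocompactness. The full orbital limit set enters only in Lemma 3. It is needed there, since $\mathbb Z\times F_2$ has naively convex cocompact actions [IZ2, §4.3].

## References

[AFW] M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups*, EMS Series of Lectures in Mathematics, 2015.

[B] Y. Benoist, *Convexes divisibles IV: Structure du bord en dimension 3*, Invent. Math. 164 (2006), 249–278.

[DGK] J. Danciger, F. Guéritaud and F. Kassel, *Convex cocompact actions in real projective geometry*, arXiv:1704.08711.

[F] S. Friedl, *Centralizers in 3-manifold groups*, RIMS Kôkyûroku 1747 (2011); arXiv:1205.2386.

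[IZ1] M. Islam and A. Zimmer, *A flat torus theorem for convex co-compact actions of projective linear groups*, J. London Math. Soc. 103 (2021), 470–489.

[IZ2] M. Islam and A. Zimmer, *Convex co-compact representations of 3-manifold groups*, J. Topol. 17 (2024); arXiv:2009.05191.

[M] N. Monod, *Fixed points in convex cones*, Trans. Amer. Math. Soc. Ser. B 4 (2017), 68–93; arXiv:1701.05537.

[R] K. Ruane, *Dynamics of the action of a CAT(0) group on the boundary*, Geom. Dedicata 84 (2001), 81–99.

[RSS] S. Riolo, A. Seppi and L. Slavich, *Convex projective manifolds, symmetric spaces and geometric decompositions*, arXiv:2607.05662.

[S] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.
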